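\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hspace*{\fill}$\square$}

\begin{document}

\title{{\large \bf POLYHEDRAL K\"AHLER APPROXIMATION}\\{\large \bf OF
COMPLEX SPACE FORMS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Introduction.} A polyhedral manifold is a manifold glued from
Euclidean simplices. Its curvature sits on the faces of codimension two
whose cone angle is not $2\pi$. It is called polyhedral K\"ahler, or PK,
if it has a parallel orthogonal complex structure for which these faces
are complex.

Every closed Riemannian manifold is a Lipschitz limit of polyhedral
manifolds whose simplices stay uniformly thick. This is the setting of
Regge calculus, see [{\bf CMS}]. Can a K\"ahler manifold be approximated
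in the same way by PK manifolds? It can if it is a Riemann surface or a
product of Riemann surfaces. We show that the answer is negative for the
complex projective plane and for every closed complex hyperbolic surface.
The obstruction is a universal gap for the cone angles. Call a polyhedral
4-manifold $\Theta$-thick if each of its 4-simplices $\sigma$ satisfies
$\mbox{vol}(\sigma)\geqslant\Theta\,\mbox{diam}(\sigma)^4$.

\medskip
{\sc Theorem A.} {\em For every $\Theta>0$ there is an $\varepsilon>0$
with the following property. If a $\Theta$-thick PK 4-manifold is homotopy
equivalent to $\CP^2$ or to a closed complex hyperbolic surface, then one
of its cone angles differs from $2\pi$ by at least $\varepsilon$.}
\medskip

The number and the sizes of the simplices are arbitrary, the cone angles
may lie on both sides of $2\pi$, and $\varepsilon$ does not depend on the
complex hyperbolic surface.

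\medskip
{\sc Corollary B.} {\em No Riemannian metric on $\CP^2$ or on a closed
complex hyperbolic surface is a Lipschitz limit of uniformly thick PK
manifolds. In particular this applies to the Fubini--Study metric and to
the complex hyperbolic metrics.}
\medskip

For some surfaces the shapes of the simplices play no role.

\medskip
{\sc Theorem C.} {\em For every $k\geqslant 1$ there is a $\lambda>1$ with
the following property. Let $M$ be a closed complex hyperbolic surface
without closed totally geodesic complex curves, for instance a fake
projective plane. If a PK manifold is $\lambda$-bi-Lipschitz to some
Riemannian metric on $M$, then its singular locus meets the link of some
vertex in a link containing a $(p,q)$ torus knot with $k<p<q$. Hence no
metric on $M$ is a Lipschitz limit of PK manifolds which have a bounded
number of simplices at each vertex, or whose singular curves have only
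smooth branches.}
\medskip

We do not settle the approximation problem for sequences that are subject
to no restriction at all. For the surfaces of Theorem C, the case left open
is that of singular curves with cusps of unbounded multiplicity.

Polyhedral approximation of $\CP^2$ was discussed by Petrunin
[\S 4, {\bf Pe}], who observed that a nonnegatively curved polyhedral metric
on it has to be K\"ahler. The theory of PK manifolds is due to Panov
[{\bf P1}], and we depend on his local results throughout. He constructed
PK metrics on $\CP^2$ in [{\bf P1}] and on a complex hyperbolic surface in
[{\bf P2}], so Theorem A is not vacuous. His metrics with cone angle
$2\pi(1-1/n)$ along the lines $(x^n-y^n)(y^n-z^n)(z^n-x^n)=0$ show that
$\varepsilon$ must depend on $\Theta$. We know of no earlier obstruction to
PK approximation that allows curvature of both signs.

There are five sections. \S 1 recalls the local structure of PK manifolds.
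In \S 2 we see that, if all points are of a simple kind called ordinary,
the metric splits the tangent sequence of each singular curve. By theorems
of Van de Ven [{\bf V}] and Mok [{\bf Mo}], whose short proofs in our case
we include, the curve is then totally geodesic. In \S 3 a compactness
argument shows that a thick PK manifold with angles near $2\pi$ has only
ordinary points, and that its singular curves cross at definite angles.
\S 4 bounds the number of such crossings in a complex hyperbolic surface.
The three results above are proved in \S 5.

\vspace{0.2in}

{\bf \S 1 Preliminaries}

\medskip
All polyhedral manifolds are closed connected PL 4-manifolds with a fixed
combinatorial triangulation. The singular locus $\Sigma$ of such a manifold
$P$ is the union of the triangles with cone angle different from $2\pi$.
A PK structure is a parallel orthogonal complex structure $J$ on
$P-\Sigma$ such that every singular triangle is a piece of a complex line
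in each 4-simplex containing it. A closed complex hyperbolic surface, or
ball quotient, is a quotient $\mathbb{B}^2/\Gamma$ by a torsion free
cocompact lattice $\Gamma\subset PU(2,1)$. A sequence $P_n$ has Lipschitz
limit $M$ if there are homeomorphisms $P_n\rightarrow M$ whose bi-Lipschitz
constants tend to $1$.

Write $\C_\beta$ for the 2-cone of angle $2\pi\beta$, that is, $\C$ with
the metric $\beta^2|v|^{2\beta-2}|dv|^2$.

\medskip
{\sc Theorem 1.1.} ([Theorems 1.5, 1.11 and \S 3.1, {\bf P1}]) {\em Let $P$
be a PK 4-manifold. Then $J$ extends to the structure of a smooth complex
surface on $P$, and $\Sigma$ is a complex curve. At a point which is not a
vertex the tangent cone is $\C\times\C_\beta$ for some $\beta>0$. The cone
angle $2\pi\beta_i$ is constant along each irreducible component $\Sigma_i$
of $\Sigma$, and in $H^2(P,\R)$ the canonical class is}
\begin{equation}\label{K}
K_P=\sum_i(\beta_i-1)[\Sigma_i].
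\end{equation}

{\sc Theorem 1.2.} ([Theorems 1.7 and 1.8, {\bf P1}]) {\em Every tangent
cone $X$ of $P$ has global holomorphic coordinates $(z,w)$ in which the
dilation by $t>0$ is
$$
(z,w)\mapsto(t^{1/\alpha_1}z,\;t^{1/\alpha_2}w),\qquad
\alpha_1\geqslant\alpha_2>0.
$$
If $\alpha_1/\alpha_2$ is irrational, then
$X=\C_{\alpha_1}\times\C_{\alpha_2}$.}

{\em Otherwise write $\alpha_1=\alpha/p$ and $\alpha_2=\alpha/q$ with
coprime integers $p\leqslant q$, and say that $X$ has type $(p,q,\alpha)$.
The circle action $(e^{ip\theta}z,e^{iq\theta}w)$ is then isometric. On the
link of $X$ the singular locus is a union of orbits, and the free orbits
have length $2\pi\alpha$. The quotient of the link is a 2-sphere of
curvature $4$ with cone points and with area $\pi\alpha/pq$. This sphere,
with the images of the non-free orbits marked, determines $X$ among the
cones of type $(p,q,\alpha)$.}
\medskip

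In both cases the link has volume
\begin{equation}\label{vol}
2\pi^2\alpha_1\alpha_2 .
\end{equation}

{\sc Definition 1.3.} A point of $P$ is {\em ordinary} if its tangent cone
is a product $\C_{\alpha_1}\times\C_{\alpha_2}$ or has type $(1,1,\alpha)$.

\medskip
{\sc Lemma 1.4.} {\em Suppose that all $\beta_i<2$. A point which is not
ordinary is a vertex of type $(p,q,\alpha)$ with $p<q$, and some free orbit
in its link is singular.}

\medskip
{\sc Proof.} Only the last assertion needs an argument. Suppose that no
free orbit is singular. An orbit with isotropy of order $r\geqslant2$ and
cone angle $2\pi\beta$, where $\beta=1$ is allowed, gives a point of angle
$2\pi\beta/r<2\pi$ on the quotient sphere. So the cone points of this
sphere are exactly the marked points, there are one or two of them, and
their angles are less than $2\pi$. By [{\bf Tr}] there are two, and the
sphere is a rotationally symmetric spindle. A spindle of curvature $4$ is
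determined by its area. The product $\C_{\alpha/p}\times\C_{\alpha/q}$ also
has type $(p,q,\alpha)$, and its quotient sphere is a spindle marked at the
tips. By Theorem 1.2 the two cones coincide, so the point is ordinary.\eop

\vspace{0.2in}

{\bf \S 2 The Normal Projection along a Singular Curve}

\medskip
Near a point of $\Sigma_i$ which is not a vertex there are holomorphic
coordinates $(u,v)$ in which the metric is
$|du|^2+\beta_i^2|v|^{2\beta_i-2}|dv|^2$. The Levi-Civita connection is
$$
\nabla\partial_u=0,\qquad
\nabla\partial_v=(\beta_i-1)\frac{dv}{v}\otimes\partial_v .
$$
Its residue along $\Sigma_i$ is $(\beta_i-1)A$, where $A$ is the projection
of $TP$ onto $\C\partial_v$ with kernel $T\Sigma_i$. Since $\beta_i\neq1$,
the projection $A$ does not depend on the coordinates.

\medskip
{\sc Lemma 2.1.} {\em At an ordinary point the branches of $\Sigma$ are
smooth and pairwise transverse, and $A$ extends holomorphically along each
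branch.}

\medskip
{\sc Proof.} In a product the branches are coordinate axes and $A$ is a
coordinate projection. In a cone of type $(1,1,\alpha)$ the branches are
lines in the coordinates $(z,w)$. The dilations are the positive scalars,
and they preserve $\nabla$. So along a punctured line the matrix of $A$ in
the frame $\partial_z,\partial_w$ is holomorphic and invariant under
positive scalars. Hence it is constant.\eop

\medskip
For the rest of this section all points of $P$ are assumed to be ordinary.
The normalization $f_i:C_i\rightarrow\Sigma_i\subset P$ is then an
immersion, and we have a holomorphic splitting
\begin{equation}\label{split}
f_i^*TP=TC_i\oplus N_i,\qquad N_i=\mbox{Im}\,A .
\end{equation}
A {\em crossing} is an ordered pair $(s,t)$ of distinct points of
$\bigsqcup C_i$ with the same image in $P$. We attach to it the number
$$
\tau(s,t)=\tr\big(A(s)A(t)\big)\in\C .
$$
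If the tangent cone at the crossing is a product, then $\tau=0$. Let
$n_{ij}$ be the number of crossings in $C_i\times C_j$, so that
\begin{equation}\label{int}
\Sigma_i\cdot\Sigma_j=n_{ij}+\delta_{ij}\deg N_i .
\end{equation}

{\sc Proposition 2.2.} (compare [{\bf Mo}]) {\em Suppose that $P$ is
biholomorphic to a ball quotient. For the complex hyperbolic metric, each
$f_i$ is totally geodesic and $A$ is the orthogonal projection onto the
normal line. Moreover $\deg N_i=-d_i$, where
$d_i=\frac13K_P\cdot\Sigma_i>0$.}

\medskip
{\sc Proof.} Give $f_i^*TP$ and $C_i$ the metrics induced by the complex
hyperbolic metric, and let $e$ be a local unit vector tangent to $C_i$. The
curvature of $f_i^*TP$ on a unit vector $\nu$ is
$-\kappa(1+|\langle e,\nu\rangle|^2)$ times the area form, for a constant
$\kappa>0$. Taking the trace, we get
$d_i=\kappa\,\mbox{area}(C_i)/2\pi$. If a holomorphic line subbundle $L$ is
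spanned locally by $\nu$ and has second fundamental form $\sigma_L$, then
$$
2\pi\deg L=-\int_{C_i}\Big(\kappa\big(1+|\langle e,\nu\rangle|^2\big)
+|\sigma_L|^2\Big).
$$
Thus $\deg TC_i\leqslant-2d_i$, with equality only if $f_i$ is totally
geodesic. Also $\deg N_i\leqslant-d_i$, with equality only if $N_i$ is
orthogonal to $TC_i$. By (\ref{split}) the two degrees add up to $-3d_i$,
so both equalities hold.\eop

\medskip
{\sc Proposition 2.3.} (compare [{\bf V}]) {\em Suppose that $P$ is
biholomorphic to $\CP^2$. Then each $\Sigma_i$ is a line. There are rank one
idempotents $\Pi_i\in\mbox{\rm End}(\C^3)$ such that
$\tau=\tr(\Pi_i\Pi_j)$ at the crossing of $\Sigma_i$ and $\Sigma_j$.}

\medskip
{\sc Proof.} Let $\Sigma_i$ have degree $d$ and let $C_i$ have genus $g$.
Since $T_x\CP^2=\mbox{Hom}(x,\C^3/x)$, we can write
$N_i=\mbox{Hom}(x,E/x)$, where $E$ is a rank two subbundle of the trivial
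bundle $\C^3$ over $C_i$. By (\ref{split}) we have $\deg N_i=3d+2g-2$, so
$$
\deg(\C^3/E)=2d-\deg N_i=2-2g-d .
$$
The line bundle $\C^3/E$ is globally generated. If its degree were zero,
$E$ would be a constant plane. Then $\Sigma_i$ would be the line
$\mathbb{P}(E)$ and $N_i$ would be tangent to it, which is false. So the
degree is positive, which forces $g=0$, $d=1$ and
$\C^3/E\cong{\cal O}(1)$.

As ${\cal O}(1)$ has only two independent sections, some vector
$\nu_i\neq0$ lies in every fiber of $E$. Let $\ell_i$ be a linear form
defining $\Sigma_i$. Since $N_i$ is transverse to $\Sigma_i$, we have
$\ell_i(\nu_i)\neq0$, and we may assume $\ell_i(\nu_i)=1$. Put
$\Pi_i=\nu_i\otimes\ell_i$. For $x\in\Sigma_i$ this map kills $x$ and
induces $A$ on $\mbox{Hom}(x,\C^3/x)$. The formula for $\tau$ follows.\eop

\vspace{0.2in}

{\bf \S 3 Compactness of Thick Cones}

\medskip
The aim of this section is the following local statement.

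\medskip
{\sc Theorem 3.1.} {\em For every $\Theta>0$ there are
$\varepsilon_0,\delta\in(0,1)$ such that, if $P$ is a $\Theta$-thick PK
4-manifold with all $|\beta_i-1|\leqslant\varepsilon_0$, then every point of
$P$ is ordinary and $|\tau|\leqslant1-\delta$ at every crossing.}
\medskip

We begin with a lemma in which the complex structure plays no part.

\medskip
{\sc Lemma 3.2.} {\em Let $P_n$ be $\Theta$-thick polyhedral 4-manifolds
whose cone angles tend to $2\pi$ uniformly, and let $X_n$ be the tangent
cone at a vertex of $P_n$. After passing to a subsequence, there are a
decomposition of $\R^4$ into finitely many simplicial cones and
homeomorphisms $\phi_n:\R^4\rightarrow X_n$ which map these cones linearly
onto the simplicial cones of $X_n$. The bi-Lipschitz constants of $\phi_n$
tend to $1$.}

\medskip
{\sc Proof.} The $\Theta$-thick simplices form a compact set up to
similarity. So all links of simplices of the $P_n$ are built from a compact
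family of nondegenerate spherical simplices. We prove the following for
$k=1,2,3$ in turn. Any sequence of $k$-dimensional links $L_n$, taken along
a subsequence of the $P_n$, has a further subsequence of constant
combinatorial type whose edge lengths converge to those of a geodesic
triangulation of the unit sphere $S^k$.

For $k=1$ the edges have lengths bounded below and the total length tends
to $2\pi$, so the claim is clear. Let $k\geqslant2$. The link of a vertex of
$L_n$ is a link of dimension $k-1$ in $P_n$. By induction, the number of
simplices at a vertex of $L_n$ is bounded. Choose base vertices. By a
diagonal argument we may assume that, for each $r$, the combinatorial balls
of radius $r$ in $L_n$ eventually agree and their edge lengths converge.
This gives a connected, locally finite complex $L$ of spherical simplices.

By induction the vertex links of $L$ are unit spheres, so $L$ is a
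Riemannian manifold of curvature $1$. The barycentric coordinates of $L$ are
uniformly Lipschitz. Therefore every ball of some fixed radius lies in the
star of a vertex, and $L$ is complete. Since $k\geqslant2$, $L$ is compact.
So it is a finite complex, and it is isomorphic to $L_n$ for large $n$. It
is then simply connected, hence isometric to $S^k$. This proves the claim.

Apply the case $k=3$ to the links of $X_n$. Let $\phi_n$ send the unit
vectors on the edges of the cone over $L$ to the corresponding unit vectors
of $X_n$, and extend linearly.\eop

\medskip
{\sc Proof of Theorem 3.1.} Only vertices have to be considered. If the
theorem fails, then for every $n\geqslant2$ there is a $\Theta$-thick PK
manifold with all $|\beta_i-1|\leqslant1/n$, and a vertex $x_n$ in it which
is either not ordinary, or is ordinary and has a crossing with
$|\tau|>1-1/n$. Apply Lemma 3.2 to the tangent cones $X_n$ at $x_n$.

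Passing to a subsequence, we may assume that the preimage under $\phi_n$ of
the singular locus is a fixed subcomplex $\Lambda$. We may also assume that
the complex structures $J_n$ converge on each 4-dimensional simplicial cone.
They are parallel across the 3-dimensional faces, so the limit is a constant
orthogonal complex structure $J$ on $\R^4$.

Away from the apex, the tangent cones of $X_n$ have the form
$\C\times\C_\beta$. So the singular locus of the link of $X_n$ consists of
disjoint closed edge paths, and at each vertex of such a path the two edges
make the angle $\pi$. These properties pass to the limit. Hence
$\Lambda\cap S^3$ consists of disjoint great circles, and $\Lambda$ is a
union of distinct planes $\Lambda_1,\ldots,\Lambda_m$. They are
$J$-complex, because the singular faces of $X_n$ are $J_n$-complex. In
particular, the lengths of the singular circles in the link of $X_n$ tend to
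$2\pi$. The volume of the link tends to $2\pi^2$.

\smallskip
Step 1). Suppose that infinitely many $X_n$ have a type
$(p_n,q_n,\alpha_n)$ and a singular free orbit. This orbit has length
$2\pi\alpha_n$, so $\alpha_n\rightarrow1$. By (\ref{vol}) we have
$\alpha_n^2/p_nq_n\rightarrow1$, so $p_n=q_n=1$ for large $n$. By Lemma 1.4,
$x_n$ is ordinary for all large $n$. It therefore has a crossing with
$|\tau|>1-1/n$. So $X_n$ is not a product, and it has type $(1,1,\alpha_n)$
with $\alpha_n\rightarrow1$.

\smallskip
Step 2). We find charts of uniform size. Let $y\in S^3$. A ball about
$\phi_n(y)$ which lies in the open star of the face carrying $\phi_n(y)$ is
isometric to a ball in the tangent cone. So for some $r>0$ independent of
$n$, the $r$-ball about $\phi_n(y)$ is isometric to the $r$-ball about the
origin of $\C\times\C_{\beta(n)}$, where $\beta(n)\rightarrow1$. Let
$\psi_n=(u,v)$ be the corresponding holomorphic chart. By the
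Arzel\`a--Ascoli theorem, a subsequence of $\psi_n\circ\phi_n$ converges
uniformly near $y$ to an isometric embedding $\psi$ into $\C^2$. Inside each
4-dimensional simplicial cone, $(u,v^{\beta(n)})$ is a $J_n$-affine
isometry. Hence $\psi$ is $J$-affine. If $y\in\Lambda_j$, then $\psi$ maps
$\Lambda_j$ into $\{v=0\}$.

\smallskip
Step 3). Let $F_n=(z,w):X_n\rightarrow\C^2$ be the coordinates of Theorem
1.2. They are homogeneous of degree $1/\alpha_n$. After a linear change we
may assume that $z$ and $w$ are orthonormal in $L^2$ of the unit ball of
$X_n$. In a chart of Step 2, the volume density is bounded below uniformly
in $n$ away from $\{v=0\}$. The mean value inequality bounds
$F_n\circ\psi_n^{-1}$ there, and the maximum principle in $v$ then bounds it
on a fixed polydisc about the origin. By Montel's theorem, a subsequence
converges near the origin together with its derivatives.

Cover $S^3$ by finitely many such neighborhoods, including one centered on
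each $\Lambda_j$. By homogeneity, a subsequence of $F_n\circ\phi_n$
converges uniformly on compact sets to a map $F:\R^4\rightarrow\C^2$. This
map is holomorphic and homogeneous of degree one, so it is complex linear.
Its components are orthonormal in $L^2$ of the unit ball, so it is
invertible.

By the proof of Lemma 2.1, the projection $A$ along the $j$-th branch of
$X_n$ has a constant matrix in the frame $\partial_z,\partial_w$. In the
chart centered on $\Lambda_j$ we see that this matrix is
$$
G_n\begin{pmatrix}0&0\\0&1\end{pmatrix}G_n^{-1},\qquad
G_n=d(F_n\circ\psi_n^{-1})(0).
$$
It converges to $F\pi_jF^{-1}$, where $\pi_j$ is the orthogonal projection
of $(\R^4,J)$ with kernel $\Lambda_j$. So the number $\tau$ of the branches
$j\neq l$ converges to $\tr(\pi_j\pi_l)$. This is the squared cosine of the
angle between $\Lambda_j$ and $\Lambda_l$, and it is less than $1$. We have
reached a contradiction.\eop

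\vspace{0.2in}

{\bf \S 4 Crossings of Geodesic Curves}

\medskip
In this section $S=\mathbb{B}^2/\Gamma$ is a ball quotient and
$f_i:C_i\rightarrow S$ are the normalizations of finitely many distinct
closed totally geodesic complex curves. Their normal bundles have degrees
$-d_i<0$. Crossings and the numbers $n_{ij}$ and $\tau$ are defined as in
\S 2, using the orthogonal projections onto the normal lines. Thus
$\tau\in[0,1)$ is the squared cosine of the crossing angle.

\medskip
{\sc Theorem 4.1.} {\em For every $\delta\in(0,1)$ there is a constant $R$,
independent of $S$ and of the curves, such that if $\tau\leqslant1-\delta$
at every crossing, then}
$$
\sum_{i,j}c_ic_jn_{ij}\leqslant R\sum_ic_i^2d_i\qquad
\mbox{\em for all }c_i\geqslant0 .
$$

For a fixed $S$, related bounds were obtained from equidistribution by
M\"oller and Toledo [{\bf MT}]. To get a uniform constant we use geodesic
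cycles with local coefficients, as in [{\bf TW}], and the linear programming
method of Delsarte, Goethals and Seidel [{\bf DGS}].

Regard $\CP^2$ as the set of self-adjoint rank one idempotents of $\C^3$
for a positive Hermitian form. Let $E_k$ be the real eigenspace of its
Laplacian with eigenvalue $\mu_k=4k(k+2)$, let $m_k=\dim E_k$, and let $Q$
be the $L^2$ product on $E_k$. The normalized reproducing kernel is an
equivariant polynomial map $Y_k:\CP^2\rightarrow E_k$ with
\begin{equation}\label{add}
Q\big(Y_k(\Pi),Y_k(\Pi')\big)=Z_k(\tr\Pi\Pi'),
\end{equation}
where $Z_k$ is the zonal polynomial. We have $Z_k(1)=1$, $Z_0=1$, and
$|Z_k|\leqslant1$ on $[0,1]$.

\medskip
{\sc Lemma 4.2.} {\em For $k\geqslant1$ and all real numbers $c_i$,
$$
\sum_{i,j}c_ic_j\sum_{(s,t)}Z_k(\tau(s,t))\leqslant\sum_ic_i^2d_i ,
$$
where the inner sum is over the crossings in $C_i\times C_j$.}

\medskip
{\sc Proof.} The space $W=E_k\otimes\C$ is a nontrivial irreducible
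representation of $PGL_3(\C)$ contained in $\mbox{End}(\C^3)^{\otimes k}$,
and $Q$ extends to an invariant bilinear form on it. The set $\CP^2$ is
Zariski dense in the variety of all rank one idempotents. So $Y_k$ extends
to a $PGL_3(\C)$-equivariant map from this variety to $W$, and (\ref{add})
remains true.

Write $\mathbb{B}^2$ as the set of negative lines of a Hermitian form of
signature $(2,1)$. For $x\in\mathbb{B}^2$ let $\rho_x$ be $-1$ on $x$ and
$1$ on $x^\perp$. We take the positive form above to be the one obtained by
changing the sign on a fixed line $x_0$. Let $\iota$ be the conjugation of
$W$ which fixes $E_k$, and put $\bar w=\rho_{x_0}\iota w$. The adjoints for
the two Hermitian forms differ by conjugation with $\rho_{x_0}$. It follows
that $w\mapsto\bar w$ commutes with $PU(2,1)$, and that it fixes $Y_k(\Pi)$
when $\Pi$ is self-adjoint for the indefinite form. Moreover
$Q(w,\rho_x\bar w)>0$ for $w\neq0$. This is clear for $x=x_0$, and follows
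for all $x$ by invariance.

The decompositions $\C^3=x\oplus x^\perp$ form a variation of Hodge
structure over $\mathbb{B}^2$. It induces one of weight zero on $W$. The
spaces $W_x^{r,-r}$ are the weight spaces of the circle which rotates $x$
and fixes $x^\perp$, and $\rho_x$ is the Weil operator. Thus $W$ defines a
real variation of Hodge structure $\mathbb{W}$ of weight zero on $S$,
polarized by $Q$.

We use Deligne's theorem [\S 2, {\bf Z}]: the cohomology of a compact
K\"ahler manifold with coefficients in a polarized variation has a
functorial Hodge structure, and it satisfies the Hodge--Riemann relations.
In our case this says that the cup product defined by $Q$ is negative
definite on the real primitive classes of type $(1,1)$ in
$H^2(S,\mathbb{W})$. By Borel density $H^0(S,\mathbb{W})=0$. So
$H^4(S,\mathbb{W})=0$ by duality, and every class of degree two is
primitive.

A complex geodesic $H\subset\mathbb{B}^2$ consists of the negative lines
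orthogonal to a positive line. Let $\Pi_H$ be the orthogonal projection
onto that positive line. For $x\in H$ it induces on
$T_x\mathbb{B}^2=\mbox{Hom}(x,x^\perp)$ the projection onto the normal line
of $H$. So $\tau=\tr\Pi_H\Pi_{H'}$ when $H$ and $H'$ cross. The vector
$Y_k(\Pi_H)$ is real, and it is fixed by the circle of each $x\in H$.
Applying this to the lifts of $C_i$, we obtain a flat real section $y_i$ of
$f_i^*\mathbb{W}$ of type $(0,0)$ with $Q(y_i,y_i)=1$.

Let $\xi_i\in H^2(S,\mathbb{W})$ be Poincar\'e dual to the cycle
$(C_i,y_i)$, so that
$$
\xi_i\cdot\eta=\int_{C_i}Q(y_i,f_i^*\eta).
$$
If $\eta\in F^2H^2(S,\mathbb{W})$, the integrand lies in
$F^2H^2(C_i,\C)=0$. So $\xi_i$ lies in $(F^2)^\perp=F^1$. Since it is real,
it has type $(1,1)$. Therefore $(\sum c_i\xi_i)^2\leqslant0$.

On the other hand, each crossing is transverse and positive, and by
(\ref{add}) it contributes $Z_k(\tau)$ to the intersection number. When
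$C_i$ is pushed off itself, the normal bundle contributes its degree times
$Q(y_i,y_i)$. Hence
$$
\xi_i\cdot\xi_j=\sum_{(s,t)}Z_k(\tau(s,t))-\delta_{ij}d_i ,
$$
and the lemma follows.\eop

\medskip
{\sc Lemma 4.3.} {\em For every $\delta\in(0,1)$ there is a finite sum
$\varphi=\sum_{k\geqslant1}a_kZ_k$, with all $a_k\geqslant0$, such that
$\varphi\geqslant1$ on $[0,1-\delta]$.}

\medskip
{\sc Proof.} The heat kernel of $\CP^2$, for the invariant probability
measure, is $h_t(\tr\Pi\Pi')$, where
$h_t=\sum_{k\geqslant0}m_ke^{-t\mu_k}Z_k$. As $t\rightarrow0$, the kernel
and its time derivative tend to zero uniformly away from the diagonal, that
is, on $[0,1-\delta]$. So for some $t>0$ we have on this interval
$$
\sum_{k\geqslant1}m_k(\mu_k-1)e^{-t\mu_k}Z_k=1-h_t-\partial_th_t
\geqslant\frac34 .
$$
The coefficients are positive and the series converges uniformly. Let
$\varphi$ be twice a sufficiently long partial sum.\eop

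\medskip
{\sc Proof of Theorem 4.1.} Multiply the inequality of Lemma 4.2 by $a_k$
and sum over $k$. Since $c_i\geqslant0$, and $\varphi(\tau)\geqslant1$ at
every crossing, we get the theorem with $R=\sum a_k$.\eop

\vspace{0.2in}

{\bf \S 5 The Angle Gap and Lipschitz Limits}

\medskip
We first identify the complex structure. Let $P$ be a PK 4-manifold which is
homotopy equivalent to $\CP^2$ or to a ball quotient $M$. Its first Betti
number is even, so the complex surface $P$ admits a smooth K\"ahler metric
[Chapter IV, {\bf BHPV}]. In the first case $P$ is biholomorphic to $\CP^2$
by Yau's theorem [{\bf Y}]. In the second case it is biholomorphic to $M$ or
to its conjugate, by Siu's strong rigidity theorem [{\bf S}]. In both cases
$K_P\neq0$ in real cohomology, so $\Sigma\neq\varnothing$ by (\ref{K}).

\medskip
{\sc Proof of Theorem A.} Take $\varepsilon_0$ and $\delta$ from Theorem
3.1. Put $c_i=|\beta_i-1|>0$ and $c=\max c_i$. We have to bound $c$ from
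below in terms of $\Theta$, so we may assume that
$c\leqslant\varepsilon_0$. Then all points are ordinary, and
$|\tau|\leqslant1-\delta$ at every crossing.

\smallskip
Case 1). $P$ is $\CP^2$. By Proposition 2.3, $\Sigma$ consists of lines, say
$m$ of them, and any two of them cross. The $m\times m$ matrix
$(\tr\Pi_i\Pi_j)$ has rank at most $9$. Its diagonal entries are $1$, and
its other entries have modulus at most $1-\delta$. For the supremum norm,
its rows are therefore $\delta$-separated points in the unit ball of a space
of real dimension at most $18$. Comparing volumes, we get
$m\leqslant(1+2/\delta)^{18}$. By (\ref{K}) we have $\sum(\beta_i-1)=-3$, so
$$
c\geqslant3(1+2/\delta)^{-18}.
$$

Case 2). $P$ is a ball quotient. By Proposition 2.2 the curves $\Sigma_i$
are totally geodesic, and the numbers $\tau$ of \S 2 agree with those of
\S 4. By (\ref{K}) and (\ref{int}),
$$
3d_i=K_P\cdot\Sigma_i=\sum_j(\beta_j-1)n_{ij}-(\beta_i-1)d_i
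\leqslant\sum_jc_jn_{ij}+c_id_i .
$$
Multiply by $c_i$, sum over $i$, and apply Theorem 4.1. This gives
$$
3\sum_ic_id_i\leqslant(R+1)\sum_ic_i^2d_i\leqslant(R+1)\,c\sum_ic_id_i .
$$
Since $\sum c_id_i>0$, we conclude that $c\geqslant3/(R+1)$.

\smallskip
Both bounds depend only on $\Theta$, and the theorem is proved.\eop

\medskip
To pass to Lipschitz limits we need to know what a bi-Lipschitz map says
about the tangent cones.

\medskip
{\sc Lemma 5.1.} {\em For every $\eta>0$ there is a $\lambda>1$ such that,
if a PK 4-manifold $P$ is $\lambda$-bi-Lipschitz to a Riemannian manifold,
then $|\beta_i-1|<\eta$ for all $i$, and $\alpha_1/\alpha_2<1+\eta$ for
every tangent cone of $P$.}

\medskip
{\sc Proof.} By rescaling and the Arzel\`a--Ascoli theorem, every tangent
cone $X$ has a $\lambda$-bi-Lipschitz homeomorphism onto $\R^4$ which takes
the apex to $0$. Comparing the volumes of balls and using (\ref{vol}), we
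get
$$
\lambda^{-8}\leqslant\alpha_1\alpha_2\leqslant\lambda^8 .
$$
For $X=\C\times\C_{\beta_i}$ this gives the first assertion.

The coordinate $z$ of Theorem 1.2 is locally bounded on $X$, and it is
harmonic outside the singular locus. That locus has codimension two and
hence capacity zero, so $z$ is weakly harmonic on all of $X$. On $\R^4$ it
becomes a weak solution of an equation $\mbox{div}(a\nabla z)=0$ with
measurable symmetric coefficients
$\lambda^{-6}\leqslant a\leqslant\lambda^6$. By Meyers' theorem [{\bf Me}],
for any $r<\infty$ such solutions lie in $W^{1,r}_{\rm loc}$ once $\lambda$
is close enough to $1$. So, given $\gamma<1$, we can choose $\lambda$ so that
they are locally H\"older with exponent $\gamma$. Since $z$ is homogeneous
of degree $1/\alpha_1$, this forces $\alpha_1\leqslant1/\gamma$. Then
$\alpha_1/\alpha_2\leqslant\lambda^8/\gamma^2$, which is less than $1+\eta$
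for $\gamma$ and $\lambda$ near $1$.\eop

\medskip
{\sc Proof of Corollary B.} By Lemma 5.1, the cone angles of an
approximating sequence would tend to $2\pi$ uniformly. This contradicts
Theorem A.\eop

\medskip
{\sc Proof of Theorem C.} Take $\lambda$ from Lemma 5.1 for $\eta=1/k$, and
let $P$ be $\lambda$-bi-Lipschitz to a metric on $M$. As we saw above, $P$
is biholomorphic to $M$ or to its conjugate, and $\Sigma\neq\varnothing$. If
all points were ordinary, Proposition 2.2 would give a closed totally
geodesic complex curve in $M$. So some point is not ordinary.

All $\beta_i$ are less than $2$. By Lemma 1.4 this point is a vertex of type
$(p,q,\alpha)$ with $p<q$, and a free orbit in its link is singular. This
orbit is a $(p,q)$ torus knot. From
$$
1+\frac1p\leqslant\frac qp=\frac{\alpha_1}{\alpha_2}<1+\frac1k
$$
we get $p>k$.

The corresponding branch of $\Sigma$ is a cusp, so it is not smooth. The
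knot lies in the 1-skeleton of the link, and only finitely many knot types
occur in the 1-skeleta of triangulated 3-spheres with a bounded number of
simplices. Letting $k$ grow, we obtain the last assertion. Finally, fake
projective planes contain no immersed totally geodesic curves, see
[Lemma 2.2, {\bf DC}].\eop

\vspace{0.2in}

{\bf References}

\begin{description}

\item [{[{\bf BHPV}]}] W. Barth, K. Hulek, C. Peters and A. Van de Ven,
{\em Compact Complex Surfaces}, second edition, Springer-Verlag, Berlin,
2004.

\item [{[{\bf CMS}]}] J. Cheeger, W. M\"uller and R. Schrader, On the
curvature of piecewise flat spaces, {\em Comm. Math. Phys.} {\bf 92}(1984),
405-454.

\item [{[{\bf DC}]}] L. F. Di Cerbo, The Toledo invariant, and Seshadri
constants of fake projective planes, arXiv:1601.03733.

\item [{[{\bf DGS}]}] P. Delsarte, J. M. Goethals and J. J. Seidel, Bounds
for systems of lines, and Jacobi polynomials, {\em Philips Res. Rep.}
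{\bf 30}(1975), 91-105.

\item [{[{\bf Me}]}] N. G. Meyers, An $L^p$-estimate for the gradient of
solutions of second order elliptic divergence equations, {\em Ann. Scuola
Norm. Sup. Pisa} {\bf 17}(1963), 189-206.

\item [{[{\bf Mo}]}] N. Mok, On holomorphic immersions into K\"ahler
manifolds of constant holomorphic sectional curvature, {\em Sci. China
Ser. A} {\bf 48}(2005), suppl., 123-145.

\item [{[{\bf MT}]}] M. M\"oller and D. Toledo, Bounded negativity of
self-intersection numbers of Shimura curves in Shimura surfaces,
{\em Algebra Number Theory} {\bf 9}(2015), 897-912.

\item [{[{\bf P1}]}] D. Panov, Polyhedral K\"ahler manifolds, {\em Geom.
Topol.} {\bf 13}(2009), 2205-2252.

\item [{[{\bf P2}]}] D. Panov, Complex surfaces with CAT(0) metrics,
{\em Geom. Funct. Anal.} {\bf 21}(2011), 1218-1238.

\item [{[{\bf Pe}]}] A. Petrunin, Polyhedral approximations of Riemannian
manifolds, {\em Turkish J. Math.} {\bf 27}(2003), 173-187.

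\item [{[{\bf S}]}] Y.-T. Siu, The complex-analyticity of harmonic maps and
the strong rigidity of compact K\"ahler manifolds, {\em Ann. of Math.}
{\bf 112}(1980), 73-111.

\item [{[{\bf Tr}]}] M. Troyanov, Metrics of constant curvature on a sphere
with two conical singularities, 296-306 in: {\em Differential Geometry},
Lecture Notes in Math. 1410, Springer-Verlag, 1989.

\item [{[{\bf TW}]}] Y. L. Tong and S. P. Wang, Theta functions defined by
geodesic cycles in quotients of $SU(p,1)$, {\em Invent. Math.}
{\bf 71}(1983), 467-499.

\item [{[{\bf V}]}] A. Van de Ven, A property of algebraic varieties in
complex projective spaces, 151-152 in: {\em Colloque de G\'eom\'etrie
Diff\'erentielle Globale (Bruxelles, 1958)}, Louvain, 1959.

\item [{[{\bf Y}]}] S.-T. Yau, Calabi's conjecture and some new results in
algebraic geometry, {\em Proc. Nat. Acad. Sci. U.S.A.} {\bf 74}(1977),
1798-1799.

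\item [{[{\bf Z}]}] S. Zucker, Hodge theory with degenerating coefficients:
$L_2$ cohomology in the Poincar\'e metric, {\em Ann. of Math.}
{\bf 109}(1979), 415-476.

\end{description}

\end{document}
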